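\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Sample Complexity of Conditional Stochastic Optimization\\
with Little or No Conditional Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional stochastic optimization (CSO) minimizes
$\EE_\xi f_\xi(\EE_{\eta|\xi}[g_\eta(x,\xi)])$. Its standard methods draw
arbitrarily many samples of $\eta$ at a single context $\xi$, whereas recorded
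data usually contain one or a few. We determine the best accuracy attainable from
$n$ contexts with $m$ samples each, for all $n$ and $m$. Suppose that $f_\xi$ has
smoothness $s$, the inner mean is $\beta$-H\"older in $\xi\in[0,1]^p$, and the law
of $\xi$ is arbitrary. Up to logarithmic factors, the minimax excess risk is
\[
n^{-1/2}+n^{-(m+1)\beta/p}+\min\big\{m^{-1/2},(nm)^{-\beta/(2\beta+p)}\big\}^{s}.
\]
For a smooth outer function, each additional sample per context thus adds
$\beta/p$ to the exponent, and the complexity $\epsilon^{-2}$ of classical
stochastic optimization is recovered exactly when $m+1\ge p/(2\beta)$. We also
find the minimax rate under quadratic growth. Finally, we show that the same
exponent governs any fixed number of nested expectations observed on scenario
trees with fixed branching factor $m$, including plain sample paths.
\end{abstract}

\section{Introduction}
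In many decision problems, the cost depends nonlinearly on a conditional mean.
Hu, Chen and He~\cite{HCH20} called this class \emph{conditional stochastic
optimization} (CSO):
\begin{equation}\label{eq:cso}
\min_{x\in\cX}\;F(x):=\EE_\xi\big[f_\xi(\mu_x(\xi))\big],
\qquad \mu_x(\xi):=\EE_{\eta|\xi}[g_\eta(x,\xi)]\in\RR^k .
\end{equation}
Their data consist of $n$ independent contexts with $m$ inner samples each:
\begin{equation}\label{eq:data}
\xi_i\sim\PP(\xi),\qquad
\eta_{i1},\dots,\eta_{im}\ \text{i.i.d. from }\PP(\eta\mid\xi_i),\qquad i=1,\dots,n .
\end{equation}
They bounded the error of the sample average approximation (SAA) by roughly
$n^{-1/2}+m^{-1/2}$ for Lipschitz $f_\xi$, and by $n^{-1/2}+m^{-1}$ when
$\nabla f_\xi$ is Lipschitz. Both bounds need $m\to\infty$. Later multilevel
methods use few inner samples on average, but they still draw very large batches
at some contexts.

This is possible with a simulator and seldom possible with recorded data. The
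usual case there is $m=1$, which means i.i.d.\ samples from the joint law of
$(\xi,\eta)$. This paper answers two questions. \emph{When is conditional
sampling necessary, and what is each conditional sample worth?}

For fixed $m$, no polynomial rate is possible unless different contexts are
related (Remark~\ref{rem:noreg}). We therefore assume that $\mu_x$ is
$\beta$-H\"older on $[0,1]^p$. We make no assumption on the law of $\xi$ in this
cube. Let $s\ge1$ be the H\"older smoothness of $f_\xi$; the two cases
of~\cite{HCH20} are $s=1$ and $s=2$. Our main result is that the minimax excess
risk equals, up to logarithmic factors,
\begin{equation}\label{eq:rate}
R_s(n,m):=n^{-1/2}+n^{-(m+1)\beta/p}+\rho^{s},\qquad
\rho:=\min\big\{m^{-1/2},(nm)^{-\beta/(2\beta+p)}\big\}.
\end{equation}
The first term is the outer sampling error. In the last term, $\rho$ is the
accuracy with which the inner mean can be estimated. The middle term is the price
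of limited resampling. Polynomials of degree $m$ in $\mu_x(\xi)$ can be estimated
at a single context, while higher degrees must borrow from neighbors at distance
about $n^{-1/p}$.

\subsection{Motivating Applications}
\paragraph{Reinforcement learning and instrumental variables.}
The mean squared Bellman error and the projected risk of instrumental variable
regression have the form~\eqref{eq:cso} with a quadratic outer function. Two
samples per context give an unbiased objective, but only one is normally
recorded. This is the double sampling problem. By~\eqref{eq:rate}, one sample
already gives the rate $n^{-1/2}$ when $\beta\ge p/4$, whatever the distribution
of the states or instruments.

\paragraph{Learning from repeated measurements.}
In robust logistic regression~\cite{HCH20}, the loss is applied to the mean of a
noisy feature. The loss is not a polynomial, so no finite $m$ gives an unbiased
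objective. If $p=10$ and $\beta=1$, the sample complexities for smooth losses with
$m=1,2,3,4$ are $\epsilon^{-5}$, $\epsilon^{-10/3}$, $\epsilon^{-5/2}$ and
$\epsilon^{-2}$.

\paragraph{Multistage models.}
Optimal stopping and nested risk measures involve several nested conditional
expectations~\cite{SHK26}. Historical data for such models are sample paths that
never branch.

\subsection{Related Work}
Given a conditional sampler, CSO has been treated by biased gradient
methods~\cite{HZCH20}, extrapolation~\cite{HK23} and multilevel Monte
Carlo~\cite{HCH21,GK23}. \c{S}en, Hu and Kuhn~\cite{SHK26} reach complexity
$\epsilon^{-2}$, up to logarithms, for any fixed number of nests. All these
methods need unbounded batches as $\epsilon\to0$. Methods for joint samples fit a
dual function or a model of the conditional mean~\cite{Dai17,SR26}. In nested
simulation, smoothness in the context has been exploited through kernel
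smoothing~\cite{HJL17} and kernel ridge regression~\cite{WWZ24}. To our knowledge,
the minimax rate for the data~\eqref{eq:data} has not been determined.

The closest results concern the estimation of quadratic functionals such as
$\EE[(\EE[\eta|\xi])^2]$ with $m=1$. The threshold $\beta=p/4$, and the exponent
$2\beta/p$ for a rough design density, go back to Robins et
al.~\cite{Robins08,Robins09}. Estimators with this exponent, under conditions on
the design density, appear in~\cite{NR18,McC24}. We recall that a matching lower
bound was recently announced by Aronow, Kallus and Lopatto, although we have not
consulted that work. We do not claim this special exponent as new. Likewise, the
term $\rho^s$ has the form known from functional estimation in Gaussian white
noise~\cite{Nem00,LNS99}. What is new here is the dependence on $m$, the
treatment of general outer functions and of arbitrary context distributions for
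every $\beta$, and the multistage theorem.

We borrow several ideas. Expanding around a pilot estimate and estimating the
resulting polynomial is classical~\cite{Nem00}. Replicates are used to remove
bias in~\cite{SAS11,BJW24}. For a square and $m=1$, our polynomial estimator has
the form of the two-neighbor statistic of~\cite{LCL10} and of double
cross-fitting~\cite{NR18}. Our interpolation weights come from barycentric
spanners~\cite{AK08}. The lower bounds match moments of the signal,
as in~\cite{LNS99}, and of the cell probabilities, as in~\cite{WY19,Zeng24}.

\subsection{Contributions}
Table~\ref{tab} lists the resulting sample complexities.
\begin{enumerate}
\item[(a)] We construct an estimator attaining~\eqref{eq:rate} for all $n$ and $m$
(Theorem~\ref{thm:upper}). The law of $\xi$ may be singular or have atoms.
\item[(b)] We prove a matching lower bound for all estimators
(Theorem~\ref{thm:lower}). The exponents are unchanged if $\xi$ has a density
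between $1/2$ and $3/2$.
\item[(c)] Under quadratic growth, with $s\ge2$ and a differentiable inner
function, the minimax rate is $R_{s-1}(n,m)^2$ (Theorems~\ref{thm:qg}
and~\ref{thm:lower}).
\item[(d)] For fixed $m$, the rate~\eqref{eq:rate} is also minimax for any fixed
number of nested expectations (Theorem~\ref{thm:multi}).
\end{enumerate}
The results are statistical. We do not address the cost of minimizing a nonconvex
objective, and we optimize neither the logarithms nor the constants, which grow
quickly with $p$ and $s$.

\begin{table}[t]
\centering
\caption{The minimax sample complexity $nm$ is $\epsilon^{-a}$, up to logarithms.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Problem & Samples per context & Exponent $a$\\
\midrule
CSO & fixed $m\ge1$ &
$\max\{2,\frac{p}{(m+1)\beta},\frac{2\beta+p}{s\beta}\}$\\
CSO, quadratic growth & fixed $m\ge1$ &
$\frac12\max\{2,\frac{p}{(m+1)\beta},\frac{2\beta+p}{(s-1)\beta}\}$\\
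CSO & best common $m=m(\epsilon)$ &
$\min\{2+\frac2s,\max\{2,\frac{2\beta+p}{s\beta}\}\}$\\
Multistage CSO & fixed $m\ge1$ &
$\max\{2,\frac{p}{(m+1)\beta},\frac{2\beta+p}{s\beta}\}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper Organization}
Section~\ref{sec:pre} proves an interpolation lemma, and Section~\ref{sec:est}
builds the two parts of the estimator from it. Sections~\ref{sec:upper}
and~\ref{sec:lower} contain the upper and lower bounds. Section~\ref{sec:multi}
treats several stages.

\section{Preliminaries}\label{sec:pre}
We write $|\cdot|$ for the maximum norm of a vector and $[n]=\{1,\dots,n\}$. For
$\alpha>0$, a function on a box belongs to $\cH^\alpha(L)$ if its partial
derivatives of order at most $\lceil\alpha\rceil-1$ are bounded by $L$, and those
of the highest order are H\"older continuous with exponent
$\alpha+1-\lceil\alpha\rceil$ and constant $L$. For vector-valued functions this
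is required of each coordinate. The Taylor polynomial of degree
$\lceil\alpha\rceil-1$ at $u$ then has error at most $CL|u'-u|^\alpha$ at $u'$.

Constants $c,C>0$ depend only on the parameters $s,\beta,p,k,L,M_g$ of
Assumption~\ref{as:main}, unless stated otherwise. In particular they do not
depend on $n$ or $m$. We take $n\ge3$ and write $a\lesssim b$ if
$a\le C(\log n)^Cb$. In the upper bounds we may assume that $n$ exceeds any given
constant.

We use the inequalities of Hoeffding, Chernoff and McDiarmid~\cite{BLM13}. The
last says the following. If changing one of $n$ independent arguments changes a
function by at most $b$, then the function exceeds its mean by more than
$b\sqrt{n\tau/2}$ with probability at most $e^{-\tau}$.

Let $D$ be the dimension of the space of polynomials in $p$ variables of degree
at most $\lceil\beta\rceil-1$. A \emph{stencil} is a vector with entries in
$[-1,1]$, at most $D$ of which are nonzero. The next lemma replaces all
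assumptions on the distribution of contexts.

\begin{lm}\label{lm:stencil}
Let $\xi_1,\dots,\xi_M\in[0,1]^p$ be arbitrary, and let $J\ge1$ be an integer with
$M\ge4JD$. There are a set $I\subset[M]$ with $|I|\ge M/4$ and stencils
$a^{i,1},\dots,a^{i,J}\in\RR^M$ for each $i\in I$ such that:
\begin{enumerate}
\item[(i)] the $J$ stencils of an index have disjoint supports, all outside $I$;
\item[(ii)] each index lies in the support of at most $JD$ stencils;
\item[(iii)] $\big|\sum_l a^{i,j}_l\mu(\xi_l)-\mu(\xi_i)\big|\le C(J/M)^{\beta/p}$
for every $\mu\in\cH^\beta(L)$.
\end{enumerate}
\end{lm}
\begin{proof}
Every finite family of vectors in $\RR^D$ has a \emph{spanner}: a subfamily of at
most $D$ vectors that represents each member with coefficients in $[-1,1]$. To see
this, choose from the family a basis of its span with the largest absolute
determinant, and apply Cramer's rule.

Divide the cube into $\ell^p$ equal cells, where
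$\ell=\lfloor(M/(4JD))^{1/p}\rfloor$. In each cell, form as many disjoint batches
of $2JD$ indices as possible. At most $2JD\ell^p\le M/2$ indices are left over.

Attach to each index $l$ the vector of the $D$ monomials evaluated at $\xi_l$. In
each batch, remove a spanner, then a spanner of what remains, and so on, $J$ times.
At least $JD$ indices remain, and we put exactly $JD$ of them into $I$. Thus
$|I|\ge M/4$. For $i\in I$, let $a^{i,j}$ hold the coefficients representing $i$
by the $j$th spanner of its batch. Properties (i) and (ii) follow.

Let $\pi$ be the Taylor polynomial of $\mu$ at $\xi_i$. Then
$\sum_la^{i,j}_l\pi(\xi_l)=\pi(\xi_i)=\mu(\xi_i)$, and
$|\mu-\pi|\le C\ell^{-\beta}$ on the cell. This gives (iii).
\end{proof}

We apply the lemma in \emph{rounds}. After each round we delete $I$ and repeat
with the remaining points, possibly with another $J$. Starting from $n$ points,
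there are at most $C\log n$ rounds.

\section{Estimation of the CSO Objective}\label{sec:est}
\subsection{Problem Formulation and Assumptions}
The set $\cX$ and the measurable functions $f$ and $g$ are known. The law of
$(\xi,\eta)$ is unknown.

\begin{assume}\label{as:main}
Let $s\ge1$, $\beta>0$ and $\cY=[-M_g,M_g]^k$.
\begin{enumerate}
\item[(a)] $\cX$ is a compact subset of the Euclidean unit ball of $\RR^d$, and
$\xi\in[0,1]^p$.
\item[(b)] $g_\eta(\cdot,\xi)$ takes values in $\cY$ and is $L$-Lipschitz.
\item[(c)] For every $\xi$, $f_\xi\in\cH^s(L)$ on $\cY$.
\item[(d)] For every $x$, $\mu_x\in\cH^\beta(L)$ on $[0,1]^p$.
\end{enumerate}
\end{assume}
The objective $F$ is then bounded and $C$-Lipschitz. We put $r=\lceil s\rceil-1$.

For the rest of this section, fix $x$ and condition on the contexts. With
$Y_{ij}=g_{\eta_{ij}}(x,\xi_i)$, this gives the following model.
\begin{quote}
\textbf{(S)} The points $\xi_1,\dots,\xi_n\in[0,1]^p$ are deterministic. The
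responses $Y_{ij}\in\cY$, for $i\in[n]$ and $j\in[m]$, are independent, with
$\EE Y_{ij}=\mu_i:=\mu(\xi_i)$ for some $\mu\in\cH^\beta(L)$.
\end{quote}

\subsection{Estimating Polynomials of the Inner Mean}
Let $P$ be a polynomial whose variables are grouped into blocks. For each block,
add the absolute coefficients of all monomials that involve it. The largest of
these sums is the \emph{weight} $w(P)$. If $P$ has bounded degree, then on a
bounded box it is $Cw(P)$-Lipschitz in each block.

\begin{lm}\label{lm:poly}
Assume (S), and let $P$ have degree at most $q$ in the blocks
$u_1,\dots,u_n\in\RR^k$. From $P$ and the points alone, one can construct a
polynomial $\hat P$ of degree at most $q$ in the $n$ blocks $(y_{i1},\dots,y_{im})$
such that $w(\hat P)\lesssim w(P)$ and the following holds. For every $\tau\ge1$,
with probability at least $1-2e^{-\tau}$,
\[
|\hat P(Y)-P(\mu_1,\dots,\mu_n)|\lesssim
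n\,w(P)\big(\sqrt{\tau/n}+n^{-(m+1)\beta/p}\big).
\]
The constants may depend on $q$. If $m\ge q$, then $\hat P(Y)$ is unbiased, the
last term can be dropped, and no regularity of $\mu$ is needed.
\end{lm}
\begin{proof}
We may take $q\ge1$. Apply Lemma~\ref{lm:stencil} in rounds with $J=q(D+1)$ until
fewer than $4JD$ points remain. Give each remaining point $J$ zero stencils. Let
$e_i\le C$ be the error bound for the stencils of $i$. It is $CM^{-\beta/p}$ if
$i$ was deleted in a round with $M$ points, and $M_g$ for the remaining points.

\emph{Construction.} We define $\hat P$ by linearity and leave the constant term
unchanged. Consider a monomial $\prod_{t=1}^hu_{i_t}^{(c_t)}$ with $h\le q$, where
superscripts denote coordinates and the indices $i_t$ may repeat. For
$t=1,\dots,h$ in turn, choose a stencil $a^t$ of $i_t$ whose support avoids
$i_1,\dots,i_h$ and the supports already chosen. This is possible because there
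are at most $q+(q-1)D<J$ forbidden indices, and each excludes at most one stencil.
Put $Z_t=\sum_la^t_lY_{l1}^{(c_t)}$, and replace the monomial by
\begin{equation}\label{eq:mono}
\sum_{S\subset[h],\ |S|\le m}\ \prod_{t\in S}
\Big(Y^{(c_t)}_{i_t,\,j(t,S)}-Z_t\Big)\prod_{t\notin S}Z_t ,
\end{equation}
where $j(t,S)\in[m]$ is the rank of $t$ in $S$.

\emph{Bias.} In each product in~\eqref{eq:mono}, the factors use disjoint sets of
responses, so they are independent. With $z_t=\EE Z_t$, the mean
of~\eqref{eq:mono} is
\[
\sum_{|S|\le m}\ \prod_{t\in S}\big(\mu^{(c_t)}_{i_t}-z_t\big)\prod_{t\notin S}z_t .
\]
The same sum over all $S\subset[h]$ equals $\prod_t\mu^{(c_t)}_{i_t}$. Hence there
is no bias if $m\ge q$. Otherwise each omitted product has at least $m+1$ factors
with $|\mu^{(c_t)}_{i_t}-z_t|\le e_{i_t}$, so the bias is at most
$C\sum_te_{i_t}^{m+1}$. Summing over the monomials gives
\[
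|\EE\hat P(Y)-P(\mu_1,\dots,\mu_n)|\le Cw(P)\sum_ie_i^{m+1}
\lesssim w(P)\big(n^{1-(m+1)\beta/p}+1\big),
\]
since a round with $M\le n$ points contributes at most $CM^{1-(m+1)\beta/p}$ to
the sum.

\emph{Fluctuation.} The absolute coefficients of~\eqref{eq:mono} sum to at most
$2^q(D+1)^q$. That expression involves block $l$ only if some $i_t$ equals $l$ or
has a stencil using $l$. By Lemma~\ref{lm:stencil}(ii), at most $C\log n$ indices
are related to $l$ in this way. Thus $w(\hat P)\le Cw(P)\log n$. McDiarmid's
inequality for the $n$ independent blocks completes the proof.
\end{proof}

\subsection{A Pilot Estimate of the Inner Mean}
We also need centers for the Taylor expansions of $f_{\xi_i}$. They are computed
from a subset $A$ of the contexts. Let $\bar Y_l=\frac1m\sum_jY_{lj}$, and let
$\Pi$ be the coordinatewise projection onto $\cY$. The lemma allows inexact
inputs $y_l$, which are needed in Section~\ref{sec:multi}.

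\begin{lm}\label{lm:pilot}
Assume (S) and $m\le n^{2\beta/p}$. Let $A$ be either $[n]$ or a uniformly random
subset of $[n]$ independent of the responses. There are a matrix $W$ and an event
of probability at least $1-1/n$, both determined by $A$ and the points, with the
following property. Given any $A$ in this event and any $\tau\ge1$, with
probability at least $1-e^{-\tau}$, the estimates
$\hat\mu_i=\Pi(\sum_{l\in A}W_{il}y_l)$ satisfy
\[
\frac1n\sum_{i=1}^n|\hat\mu_i-\mu_i|^s\lesssim
\rho^s+\sqrt{\tau/n}+\frac1n\sum_{l\in A}|y_l-\bar Y_l|^s
\]
simultaneously for all inputs $(y_l)_{l\in A}$.
\end{lm}
\begin{proof}
Put $\alpha=\beta/(2\beta+p)$. The condition on $m$ gives
$\rho=(nm)^{-\alpha}\ge n^{-\beta/p}$. Apply Lemma~\ref{lm:stencil} in rounds to
all $n$ points. In a round with $M$ points, use
\[
J=\big\lceil M^{2\alpha}m^{2\alpha-1}+2^{D+4}\log n\big\rceil .
\]
Stop when $M<4JD$. Since $2\alpha<1$, at most $C\log n$ points then remain. Their
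rows of $W$ are zero.

Call a stencil available if its support lies in $A$. The $J$ stencils of an index
are available independently, each with probability at least $2^{-D}$. By
Chernoff's bound, fewer than $2^{-D-1}J$ are available with probability at most
$\exp(-2^{-D}J/8)\le n^{-2}$. Our event is that this happens for no index. On the
event, let the row $W_i$ be the average of the available stencils of $i$. Off the
event, let $W=0$.

The columns outside $A$ vanish. By Lemma~\ref{lm:stencil}(ii), each round adds at
most $2^{D+1}D$ to an absolute column sum. Hence
\begin{equation}\label{eq:schur}
\sum_l|W_{il}|\le D,\qquad \sum_i|W_{il}|\le C\log n .
\end{equation}
If $i$ was deleted in a round with $M$ points, then (i) and (iii) give
\[
\frac{\|W_i\|_2}{\sqrt m}\le\frac{C}{\sqrt{Jm}}\le C(Mm)^{-\alpha},\qquad
|(W\mu)_i-\mu_i|\le C(J/M)^{\beta/p}\lesssim(Mm)^{-\alpha}+M^{-\beta/p}.
\]
For $1\le M\le n$, both $M(Mm)^{-s\alpha}$ and $M^{1-s\beta/p}$ are at most
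$n\rho^s+1$. Summing over the rounds and the remaining points,
\begin{equation}\label{eq:pilot}
\sum_i\Big(|(W\mu)_i-\mu_i|^s+\big(\|W_i\|_2/\sqrt m\big)^s\Big)\lesssim n\rho^s+1 .
\end{equation}

Now write $Wy-\mu=(W\mu-\mu)+W(\bar Y-\mu)+W(y-\bar Y)$. The first term is bounded
by~\eqref{eq:pilot}. For the second, let $V=\sum_i|(W(\bar Y-\mu))_i|^s$.
Integrating Hoeffding's inequality gives
$\EE V\le C\sum_i(\|W_i\|_2/\sqrt m)^s$. By~\eqref{eq:schur}, changing one
$\bar Y_l$ changes $V$ by at most $C\log n$. So
$V\lesssim n\rho^s+\sqrt{n\tau}$ with probability at least $1-e^{-\tau}$. For the
third term, Jensen's inequality and~\eqref{eq:schur} give
$\sum_i|(Wz)_i|^s\le C\log n\sum_{l\in A}|z_l|^s$ for every $z$. Finally, $\Pi$
does not increase the error.
\end{proof}

\section{Sample Complexity of CSO with Few Conditional Samples}\label{sec:upper}
\subsection{Sample Complexity for General Objectives}
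For each $x$, we define an estimate $\hat F(x)$ in three steps.
\begin{enumerate}
\item If $m\le n^{2\beta/p}$, draw a uniformly random set $A\subset[n]$, the same
for all $x$. Compute $\hat\mu_i$ by Lemma~\ref{lm:pilot} with $y_l=\bar Y_l$, and
put $B=[n]\setminus A$. If $m>n^{2\beta/p}$, put $B=[n]$ and let $\hat\mu_i$ be the
mean of the first $\lfloor m/2\rfloor$ responses at $\xi_i$.
\item Let $\pi_i$ be the Taylor polynomial of $f_{\xi_i}$ of degree $r$ at
$\hat\mu_i$, and let $P(u)=|B|^{-1}\sum_{i\in B}\pi_i(u_i)$.
\item Apply Lemma~\ref{lm:poly} to $P$, using the responses in $B$ that were not
used in Step 1. Set $\hat F(x)=\hat P(Y)$, or $\hat F(x)=0$ if $B$ is empty.
\end{enumerate}
Let $\cX_0$ be an $n^{-1/2}$-net of $\cX$ with at most $(1+2\sqrt n)^d$ points, and
let $\hat x$ minimize $\hat F$ over $\cX_0$.

\begin{thm}[Uniform convergence]\label{thm:upper}
Under Assumption~\ref{as:main}, with probability at least $1-C/n$,
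\[
\max_{x\in\cX_0}|\hat F(x)-F(x)|\lesssim\sqrt{d/n}+n^{-(m+1)\beta/p}+\rho^s .
\]
The excess risk $\EE F(\hat x)-\min_{\cX}F$ satisfies the same bound.
\end{thm}
\begin{proof}
Let $\tau=\log(n|\cX_0|)$, so that $\tau\lesssim d$. If $m\le n^{2\beta/p}$, we
work on the event of Lemma~\ref{lm:pilot} intersected with $\{|B|\ge n/4\}$. This
event does not depend on $x$ and has probability at least $1-C/n$.

Fix $x$ and let $F_B=|B|^{-1}\sum_{i\in B}f_{\xi_i}(\mu_i)$. Each of the next three
bounds fails with probability at most $2e^{-\tau}$.

First, $B$ is independent of the contexts, so Hoeffding's inequality gives
$|F_B-F(x)|\le C\sqrt{\tau/n}$.

Second, Taylor's theorem gives
\[
|P(\mu)-F_B|\le\frac Cn\sum_{i\in B}|\hat\mu_i-\mu_i|^s\lesssim\rho^s+\sqrt{\tau/n}.
\]
For $m\le n^{2\beta/p}$ the last step is Lemma~\ref{lm:pilot}. Otherwise
$\rho=m^{-1/2}$, and the summands are independent and bounded with means at most
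$Cm^{-s/2}$, so Hoeffding's inequality applies.

Third,\[
|\hat P(Y)-P(\mu)|\lesssim\sqrt{\tau/n}+n^{-(m+1)\beta/p}.
\]
To see this, condition on $B$, the contexts and the responses used in Step 1. Then
$P$ is fixed, $w(P)\le C/n$, and the unused responses follow model (S). So
Lemma~\ref{lm:poly} applies. If $m>n^{2\beta/p}$, there are
$\lceil m/2\rceil\ge r$ unused responses per context for large $n$, and we use the
unbiased case of the lemma.

A union bound over $\cX_0$ proves the first claim. The second follows because $F$
is bounded and $F(\hat x)-\min F\le2\max_{\cX_0}|\hat F-F|+Cn^{-1/2}$.
\end{proof}

\subsection{Sample Complexity under Quadratic Growth}
In contrast to~\cite{HCH20}, we impose growth on the true objective and allow
several minimizers.

\begin{assume}\label{as:qg}
The set $\cX$ is convex and $s\ge2$. The function $g$ is continuously
differentiable in $x$, and each partial derivative $\partial_lg$ satisfies parts
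(b) and (d) of Assumption~\ref{as:main} in place of $g$. For some $\kappa>0$,
\[
F(x)-\min F\ge\kappa\,\mathrm{dist}(x,\arg\min F)^2\qquad\text{for all }x\in\cX .
\]
\end{assume}

\begin{thm}\label{thm:qg}
Under Assumptions~\ref{as:main} and~\ref{as:qg}, there is an estimator with
$\EE F(\hat x)-\min F\lesssim R_{s-1}(n,m)^2$. The constants may also depend on $d$
and $\kappa$.
\end{thm}
\begin{proof}
We have
$\partial_lF(x)=\EE_\xi[\nabla f_\xi(\mu_x(\xi))^\top\EE_{\eta|\xi}\partial_lg_\eta(x,\xi)]$.
This is a CSO objective with inner function $(g,\partial_lg)$ and outer function
$(u,v)\mapsto\nabla f_\xi(u)^\top v$, which lies in $\cH^{s-1}(C)$. By
Theorem~\ref{thm:upper}, we can estimate $\nabla F$ on $\cX_0$ with error
$\lesssim R_{s-1}$, with probability at least $1-C/n$.

The gradients of all admissible objectives are uniformly bounded and uniformly
Lipschitz. By the Arzel\`a--Ascoli theorem, we can fix finitely many admissible
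objectives whose gradients form an $n^{-1/2}$-net in the uniform norm. Let
$\tilde F$ be the one whose gradient is uniformly closest to the estimate on
$\cX_0$, and let $\hat x$ minimize $\tilde F$. On the above event,
$\Delta:=\sup_\cX\|\nabla\tilde F-\nabla F\|_2\lesssim R_{s-1}$.

Let $x^*$ be the minimizer of $F$ nearest to $\hat x$. Then
\[
\kappa\|\hat x-x^*\|_2^2\le F(\hat x)-F(x^*)
\le(F-\tilde F)(\hat x)-(F-\tilde F)(x^*)\le\Delta\|\hat x-x^*\|_2 .
\]
Hence $F(\hat x)-F(x^*)\le\Delta^2/\kappa$. The failure event adds at most $C/n$ to
the expectation.
\end{proof}

\section{Lower Bounds on the Sample Complexity}\label{sec:lower}
In this section $M_g\ge2$, $\kappa\le1$, and $L$ exceeds a constant that depends on
$s,\beta,p,M_g$.

\begin{thm}\label{thm:lower}
For all $n\ge3$ and $m,d,k\ge1$, there are known $\cX,f,g$ such that every
estimator based on~\eqref{eq:data} satisfies
\[
\sup\ \big(\EE F(\hat x)-\min F\big)\gtrsim R_s(n,m),
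\]
where the supremum is over the laws of $(\xi,\eta)$ for which
Assumption~\ref{as:main} holds. If $s\ge2$ and Assumption~\ref{as:qg} is also
imposed, the same holds with $R_{s-1}(n,m)^2$ on the right.
\end{thm}

The bound also applies to adaptive methods that draw at most $n$ contexts and at
most $m$ samples at each, since they can be simulated from~\eqref{eq:data}. It
suffices to take $d=k=1$.

\subsection{Reduction to Hypothesis Testing}
Let $N$ be the $p$th power of an integer. Divide $U=[0,\frac12]\times[0,1]^{p-1}$
into $N$ congruent boxes by a regular grid. Split the $j$th box into two congruent
halves $Q_j$ and $Q_j'$. Fix a $C^\infty$ function $\psi:[0,1]^p\to[0,1]$ that
vanishes near the boundary and equals $1$ on a set of volume at least $1/2$. Let
$\psi_j$ be its affine copy on $Q_j$.

Given parameters $\lambda_j\in[0,1]$ and $|\theta_j|\le\frac12N^{-\beta/p}$, define
a law as follows.
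\begin{itemize}
\item The density of $\xi$ is $2\lambda_j$ on $Q_j$, $2(1-\lambda_j)$ on $Q_j'$,
and $1$ outside $U$.
\item For $\xi\in U$, $\eta\in\{-1,1\}$ has conditional mean
$\mu(\xi)=\sum_j\theta_j\psi_j(\xi)$. For $\xi\notin U$, $\eta=0$.
\end{itemize}
Then $\mu\in\cH^\beta(C)$ with $C=C(\beta,p)$. Each box has probability $1/(2N)$,
whatever the parameters are.

Let $\varphi\in C^1(\RR)$ satisfy $\varphi(0)=0$ and $|\varphi'|\le1$. Put
$G(t)=\int\varphi(t\psi(y))\,dy$ and
\[
\Phi(x)=\EE\varphi(x\mu(\xi))=\frac1{2N}\sum_j\lambda_jG(x\theta_j),\qquad x\in[0,1].
\]
Under the hypothesis $\pm$, the pairs $(\lambda_j,\theta_j)$ are i.i.d.\ from a
prior $\nu_\pm$. Let $\Phi_\pm$ be the prior means of $\Phi$, and put
$\bar\Phi=(\Phi_++\Phi_-)/2$ and $\Gamma=(\Phi_+-\Phi_-)/2$. Then
\begin{equation}\label{eq:gap}
\Gamma(1)=\frac14\int\lambda G(\theta)\,d(\nu_+-\nu_-),\qquad
\EE_\pm\sup_x|\Phi(x)-\Phi_\pm(x)|\le\frac{\max|\theta|}{2\sqrt N}.
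\end{equation}
For the second relation, note that $\Phi(0)=0$. So the supremum is at most
$\int_0^1|\Phi'-\Phi'_\pm|\,dx$, and $\Phi'(x)$ is an average of $N$ independent
terms bounded by $\max|\theta|/2$.

\begin{defn}
The priors form a \emph{hard pair with gap} $\gamma=\Gamma(1)>0$ if the two
marginal laws of the data have total variation distance at most $1/4$, and
$\EE_\pm\sup_x|\Phi-\Phi_\pm|\le\gamma/64$.
\end{defn}

\begin{lm}\label{lm:red}
Suppose there is a hard pair with gap $\gamma$, and $\varphi\in\cH^s(C)$ on $\cY$
with $C=C(s,M_g)$. Then the minimax excess risk under Assumption~\ref{as:main} is
at least $c\gamma$. Under Assumptions~\ref{as:main} and~\ref{as:qg} with smoothness
$s+1$, it is at least $c\gamma^2$.
\end{lm}
\begin{proof}
Under each prior, the good event $\sup_x|\Phi-\Phi_\pm|\le\gamma/8$ has probability
at least $7/8$. The two error probabilities of any test sum to at least $3/4$. So
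under one of the priors, the test errs on the good event with probability at least
$1/4$.

For the first claim, let $\cX=[0,1]$. Fix a smooth function $0\le\chi\le4$
supported outside $U$ with $\int\chi=1$. Take
\[
g_\eta(x,\xi)=x\eta-\bar\Phi(x)\chi(\xi),\qquad
f_\xi=\varphi\ \text{ for }\xi\in U,\qquad f_\xi(u)=u\ \text{ for }\xi\notin U .
\]
Assumption~\ref{as:main} holds because $|\bar\Phi|,|\bar\Phi'|\le1/4$. We have
$F=\Phi-\bar\Phi$, which is within $\gamma/8$ of $\pm\Gamma$ on the good event.
Consider the test that declares $+$ when $\Gamma(\hat x)<\gamma/2$. If it errs on
the good event, comparison with $x=0$ or $x=1$ shows that
$F(\hat x)-\min F\ge\gamma/4$.

For the second claim, let $\cX=[-1,1]$ and $g_\eta(x,\xi)=\eta+x$. Take
$f_\xi(u)=\int_0^u\varphi$ for $\xi\in U$, and $f_\xi(u)=4u^2-2\bar\Phi(1)u$
otherwise. Then $7/2\le F''\le9/2$, so both assumptions hold. Also
$F'(0)=\Phi(1)-\bar\Phi(1)\in[-\frac12,\frac12]$, so the minimizer is interior. On
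the good event it has sign $\mp$ and absolute value at least $\gamma/6$. Now test
by the sign of $\hat x$. An error on the good event gives
$F(\hat x)-\min F\ge\gamma^2/36$.
\end{proof}

\subsection{Construction of Hard Pairs}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lm:red}, it suffices to find, for each $s\ge1$, a hard pair with gap
$\gtrsim R_s(n,m)$. We treat the three terms of $R_s$ in turn. Since $R_s\le3$,
Case 1 covers bounded $n$, and in the other cases $n$ may be taken large.

Let $K=\lceil\log_2(2^{p+3}n)\rceil$. We always have $N\le2^pn$, so
$N2^{-K}\le1/8$. Put $b_j=4^{-K}\binom{2K}{K+j}$ for $|j|\le K$. The binomial
theorem gives
\begin{equation}\label{eq:binom}
\sum_j(-1)^jb_j\cos(jt)=\sin^{2K}(t/2),\qquad
\sum_j(-1)^jb_j\,j^h=0\quad(0\le h<2K).
\end{equation}
The law of the assignment of contexts to boxes does not depend on the parameters.
Given this assignment, the data in different boxes are independent under either
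hypothesis.

\medskip\noindent\emph{Case 1: the term $n^{-1/2}$.}
Take $N=1$, $\varphi(u)=u$, and point masses at $\theta=1/2$,
$\lambda=1/2\pm c/\sqrt n$. Only the law of $\xi$ differs between the hypotheses.
The Kullback--Leibler divergence of the data is $O(c^2)$, so for small $c$
Pinsker's inequality bounds the total variation distance by $1/4$. Here
$\Phi=\Phi_\pm$, and the gap is at least $c/(8\sqrt n)$.

\medskip\noindent\emph{Case 2: the term $n^{-(m+1)\beta/p}$.}
We may assume $(m+1)\beta/p<1/2$, which leaves finitely many values of $m$. Let $N$
be the least $p$th power with $N\ge n$, and let $\delta=N^{-\beta/p}/(2m+2)$. Take
$\varphi(u)=(\sin u+\cos u-1)/2$, so that $\varphi^{(m+1)}(0)\ne0$. Writing $[z]$
for the unit mass at $z$, define the signed measures
\[
\sigma=\sum_{j=1}^K\frac{(-1)^{j+1}b_j}{j^2}\Big[\frac{j^2}{2K^2}\Big],\qquad
\omega=2^{-m-1}\sum_{j=0}^{m+1}(-1)^{m+1-j}\binom{m+1}{j}[j\delta].
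\]
The measure $\omega$ annihilates polynomials of degree at most $m$.
By~\eqref{eq:binom} and the symmetry $b_j=b_{-j}$,
\begin{equation}\label{eq:sigma}
\int\lambda^h\,d\sigma=0\quad(2\le h\le K),\qquad
\int\lambda\,d\sigma=\frac{b_0}{4K^2}\ge cK^{-3}.
\end{equation}
The product $\sigma\otimes\omega$ has total mass zero and total variation norm at
most one. Adding the same mass at $(1/2,0)$ to its positive and negative parts
gives probability measures $\nu_\pm$ with $\nu_+-\nu_-=\sigma\otimes\omega$.

Consider a box containing $h\le K$ contexts, of which $h_1$ lie in $Q_j$. As a
function of $(\lambda,\theta)$, the likelihood of its data has the form
\[
\lambda^{h_1}(1-\lambda)^{h-h_1}\,\pi(\theta),\qquad
\pi\text{ a polynomial of degree at most }mh_1 .
\]
If $h_1\le1$, then $\omega$ annihilates $\pi$. If $h_1\ge2$, then $\sigma$
annihilates the factor in $\lambda$. So the data in this box have exactly the same
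law under both hypotheses. Some box contains more than $K$ contexts with
probability at most $N\binom n{K+1}(2N)^{-K-1}\le1/8$. This bounds the total
variation distance.

By the mean value theorem for finite differences,
$\int G\,d\omega=(\delta/2)^{m+1}G^{(m+1)}(t)$ for some $t\in[0,(m+1)\delta]$. As
$n\to\infty$, the last factor tends to $\varphi^{(m+1)}(0)\int\psi^{m+1}\ne0$.
Exchanging the priors if necessary, \eqref{eq:gap} and~\eqref{eq:sigma} give
$\gamma\ge cK^{-3}n^{-(m+1)\beta/p}$. The fluctuation in~\eqref{eq:gap} is at most
$n^{-1/2}$, which is below $\gamma/64$ for large $n$.

\medskip\noindent\emph{Case 3: the term $\rho^s$.}
Let $N$ be the largest $p$th power with $N\le\min\{n,(nm)^{p/(2\beta+p)}\}$, and put
\[
\delta=\frac1{4K^{3/2}}\sqrt{\frac N{nm}},\qquad
\varphi(u)=\frac{\delta^s}\pi\Big(\cos\frac{\pi u}\delta-1\Big).
\]
Then $\delta\gtrsim\rho$, $K\delta\le\frac14N^{-\beta/p}$, $|\varphi'|\le1$ and
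$\varphi\in\cH^s(C)$. Under both priors let $\lambda=1/2$. Let $\theta=j\delta$
with probability $2b_j$, where $j$ is even under $\nu_+$ and odd under $\nu_-$.
By~\eqref{eq:gap} and~\eqref{eq:binom},
\[
\gamma=\frac{\delta^s}{4\pi}\int\sin^{2K}\Big(\frac{\pi\psi(y)}2\Big)dy
\ge\frac{\delta^s}{8\pi}\gtrsim\rho^s .
\]
If $\gamma<8n^{-1/2}$, Case 1 already gives the bound. Otherwise the fluctuation is
at most $K\delta/(2\sqrt N)\le n^{-1/2}/8\le\gamma/64$.

It remains to bound the total variation distance. By Chernoff's bound, every box
contains at most $3Kn/N$ contexts, except with probability $N2^{-K}\le1/8$.
Condition on such contexts; their law is the same under both hypotheses. A box then
contains $M\le3Knm/N$ signs $\eta_l$, with means $\theta c_l$ for known
$c_l\in[0,1]$. Their likelihood relative to uniform signs is
\[
\prod_l(1+\theta c_l\eta_l)=\sum_{S\subset[M]}\theta^{|S|}\prod_{l\in S}c_l\eta_l .
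\]
The products $\prod_{l\in S}\eta_l$ are orthonormal, and the priors have equal
moments of every order below $2K$. Since $MK^2\delta^2\le1/4$, the squared $L^2$
distance between the two mixed likelihoods is at most
\[
4\sum_{h\ge2K}\binom Mh(K\delta)^{2h}\le4\sum_{h\ge2K}\frac{4^{-h}}{h!}\le4^{1-2K}.
\]
So the total variation distance in one box is at most $4^{-K}$. Overall it is at
most $1/8+N4^{-K}\le1/4$.
\end{proof}

Combining the upper and lower bounds gives the sample complexity.

\begin{cor}\label{cor:sc}
Fix $d$ and ignore logarithmic factors. Under Assumption~\ref{as:main}, the
following hold for the minimax number of samples $nm$ needed for expected excess
risk $\epsilon$.
\begin{enumerate}
\item[(a)] For fixed $m$, it is $\epsilon^{-a}$ with
$a=\max\{2,\frac p{(m+1)\beta},\frac{2\beta+p}{s\beta}\}$. In particular, $a=2$ if
and only if $\min\{m+1,s-1\}\ge p/(2\beta)$.
\item[(b)] If $m$ may be chosen freely, then
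$a=\min\{2+\frac2s,\max\{2,\frac{2\beta+p}{s\beta}\}\}$. This is attained either by
a constant $m$ or by $m\approx\epsilon^{-2/s}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows by solving $R_s(n,m)\le\epsilon$ for $n$. For (b), this inequality
requires $n\ge\epsilon^{-2}$, and also either $m\ge\epsilon^{-2/s}$ or
$nm\ge\epsilon^{-(2\beta+p)/(s\beta)}$. Conversely, these conditions give
$R_s\le3\epsilon$ as soon as $m+1\ge p/(2\beta)$.
\end{proof}

For $s=1,2$, part (b) shows that the complexities $\epsilon^{-4}$ and
$\epsilon^{-3}$ of~\cite{HCH20} are optimal among all estimators with a common batch
size exactly when $p\ge2s\beta$. Multilevel methods escape this bound by using
unequal batches.

\begin{remark}[Regular designs]
The exponents do not change if the density of $\xi$ must lie in $[1/2,3/2]$. Cases
1 and 3 already satisfy this. In Case 2, fix $\zeta>0$, take $N$ of order
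$n^{1+\zeta}$, and take the constant $K=\lceil1/\zeta\rceil+1$. Then
$N(n/N)^{K+1}\to0$. Inverting a Vandermonde matrix gives a measure $\sigma$ of norm
one on $K$ points of $[1/4,3/4]$ that annihilates $\lambda^2,\dots,\lambda^K$ but
not $\lambda$. The same proof gives the gap $c_\zeta n^{-(1+\zeta)(m+1)\beta/p}$.
\end{remark}

\begin{remark}[Fixed outer functions]
Case 2 only uses that $\varphi$ has a continuous, nonzero derivative of order $m+1$
near one point, which can be moved to the origin by shifting $g$. The linear piece
in Lemma~\ref{lm:red} only adds a known function of $x$. With such a term allowed,
the bound $n^{-(m+1)\beta/p}$ of Case 2 therefore holds for the squared loss when
$m=1$, and for the logistic loss for each $m$.
\end{remark}

\begin{remark}[No regularity in the context]\label{rem:noreg}
Without Assumption~\ref{as:main}(d), the minimax risk is $n^{-1/2}+m^{-s/2}$, up to
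logarithms. For the upper bound, the estimator that splits each batch needs only
$m\ge\max\{2,2r\}$, and smaller $m$ is trivial. For the lower bound, use Case 1, and
Case 3 with $N$ the largest $p$th power not exceeding $n$.
\end{remark}

\section{Sample Complexity of Multistage CSO}\label{sec:multi}
We now turn to the multistage problem of~\cite{SHK26}. Let
$\xi_1,\dots,\xi_T,\eta$ be a Markov chain with $\xi_t\in[0,1]^p$. A state may
contain the whole history. Define
\begin{align*}
\mu_{T,x}(\xi_T)&=\EE[g_\eta(x,\xi_T)\mid\xi_T],\\
\mu_{t,x}(\xi_t)&=\EE\big[f_{t+1,\xi_{t+1}}(\mu_{t+1,x}(\xi_{t+1}))\mid\xi_t\big],
\qquad t<T,\\
F(x)&=\EE f_{1,\xi_1}(\mu_{1,x}(\xi_1)).
\end{align*}
Here $f_{1,\xi}$ is real-valued, and $f_{t,\xi}$ maps $\cY$ into $\cY$ for $t\ge2$.
The data are $n$ independent scenario trees. The roots have depth $1$, and each node
of depth at most $T$ has $m$ conditionally independent children. For $m=1$ the data
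are $n$ sample paths.

\begin{thm}\label{thm:multi}
Suppose that Assumption~\ref{as:main} holds for $\cX$, $g$, every $f_{t,\xi}$ and
every $\mu_{t,x}$. There is an estimator with
\[
\EE F(\hat x)-\min F\lesssim\sqrt{d/n}+n^{-(m+1)\beta/p}+n^{-s\beta/(2\beta+p)},
\]
where the constants may also depend on $T$ and $m$. For fixed $d$, and with the
parameters as in Section~\ref{sec:lower}, this rate is minimax up to logarithmic
factors.
\end{thm}
\begin{proof}
Fix $x\in\cX_0$. Let $\tau=\log(n|\cX_0|)$ and
$\Delta=\sqrt{\tau/n}+n^{-(m+1)\beta/p}+\rho^s$. For a node $v$ of depth $t\le T$
with state $\xi_v$, put $\mu_v=\mu_{t,x}(\xi_v)$ and $Y_v=f_{t,\xi_v}(\mu_v)$. For a
leaf $v$, let $Y_v$ be the corresponding value of $g$. Only the leaf values are
observed. Given all states up to depth $t$, the values at the children of the
depth-$t$ nodes follow model (S).

Choose a uniformly random set $A$ of \emph{pilot} trees, and call the others
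\emph{main} trees. We may assume that each group has at least $n/4$ trees.

\emph{Step 1: pilot estimates.} We work backward from $t=T$. At a pilot node of
depth $T$, the input $y$ is the average of the observed values at its children. At a
pilot node of depth $t<T$, it is the average of $f_{t+1,\xi_v}(\tilde\mu_v)$ over
its children $v$, where $\tilde\mu_v$ is the estimate already computed at depth
$t+1$.

Fix one of the $m^{t-1}$ positions of depth $t$ in the tree. We apply
Lemma~\ref{lm:pilot} twice to the nodes at this position.
\begin{itemize}
\item On the pilot trees alone, with the full index set, it gives estimates
$\tilde\mu_v$ at the pilot nodes.
\item On all $n$ trees, with the random set $A$, it gives estimates $\hat\mu_v$ at
the main nodes.
\end{itemize}
The lemma holds for all inputs simultaneously, so the dependence among the inputs
is harmless. Let $E_t$ be $1/n$ times the sum of the $s$th powers of the errors of
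all these estimates at depth $t$. Since $f_{t+1,\xi}$ is Lipschitz, the lemma gives
$E_T\lesssim\Delta$ and $E_t\lesssim\Delta+E_{t+1}$. Thus $E_t\lesssim\Delta$ for
every $t$.

Let $\mathcal F_t$ be generated by $A$, the complete pilot trees, and the main trees
up to depth $t$. The inputs depend only on the pilot trees. Hence $\hat\mu_v$ is
$\mathcal F_t$-measurable for each main node $v$ of depth $t$.

\emph{Step 2: polynomials.} We now work forward on the main trees. We construct
polynomials $Q_1,\dots,Q_{T+1}$, where $Q_t$ has one block $y_v$ for each main node
of depth $t$. Each $Q_t$ will have bounded degree, weight $\lesssim1/n$, and
observable $\mathcal F_{t-1}$-measurable coefficients.

Let $Q_1$ be the average over the main roots. Hoeffding's inequality gives
$|Q_1(Y)-F(x)|\lesssim\Delta$.

Given $Q_t$, substitute for each $y_v$ the Taylor polynomial of $f_{t,\xi_v}$ of
degree $r$ at $\hat\mu_v$, in a new block $u_v$. The result $P_t$ is
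$\mathcal F_t$-measurable and has bounded degree. A monomial involving $u_v$ arises
only from a monomial involving $y_v$, so $w(P_t)\le Cw(Q_t)$. Since $Q_t$ is
$Cw(Q_t)$-Lipschitz in each block, Taylor's theorem gives
\[
|P_t(\mu)-Q_t(Y)|\lesssim E_t\lesssim\Delta .
\]
Apply Lemma~\ref{lm:poly} conditionally on $\mathcal F_t$, and set
$Q_{t+1}=\hat P_t$. Then $|Q_{t+1}(Y)-P_t(\mu)|\lesssim\Delta$. Splitting each block
into its $m$ children does not increase the weight, so $Q_{t+1}$ has the required
properties.

The estimate $\hat F(x)=Q_{T+1}(Y)$ is observable, and adding the errors gives
$|\hat F(x)-F(x)|\lesssim\Delta$. We used boundedly many events that do not depend
on $x$ and fail with probability at most $C/n$. For each $x$, we also used boundedly
many events that fail with probability at most $2e^{-\tau}$. A union bound and
minimization over $\cX_0$ prove the upper bound.

\emph{Step 3: lower bound.} Take $k=1$. Let $\xi_1,\dots,\xi_{T-1}$ be constant, and
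let $f_1,\dots,f_{T-1}$ be the identity. At stage $T$, place the instances of
Theorem~\ref{thm:lower}, with the outer function scaled by a constant so that it
maps into $\cY$. The data amount to $nm^{T-1}$ independent contexts with $m$ samples
each, and $R_s(nm^{T-1},m)\ge cR_s(n,m)$.
\end{proof}

\section{Conclusion}
We have determined, up to logarithms, the minimax risk of CSO for every number of
contexts and every number of samples per context. For smooth outer functions,
conditional sampling is unnecessary for the complexity $\epsilon^{-2}$ when
$\beta\ge p/4$. Below that threshold, $\lceil p/(2\beta)\rceil-1$ samples per context
are necessary and sufficient, for any fixed number of stages. The exact logarithmic
factors, adaptation to unknown $\beta$, and the sharp rate when the law of the
context is known are not settled here.

\end{document}
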